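# Soundness of one-pass uniform substitution by a single induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Platzer (2019) proved that one-pass uniform substitution is sound for differential game logic. We give a simpler, self-contained proof, which also covers substitution into inference rules and the extension to differential games. We compare a game and its substitution instance on *two* winning conditions, which need to agree only on the states allowed by the output taboo. This invariant composes directly. The proof needs no analysis of the bound variables of compound games, no transfinite or fixpoint induction, and no refinement theorem for differential games.

## 1. The theorem and its known proofs

Uniform substitution, due to Church [4], replaces symbols by expressions. Platzer's *one-pass* version [9] for differential game logic (dGL) does not check admissibility at each operator. It carries a set $U$ of *taboo* variables through the formula and consults it only when a function or predicate symbol is replaced. The result is written $\sigma^U\phi$. For a game $\alpha$, the algorithm also returns an output taboo $V$, and the result is written $\sigma^U_V\alpha$. Section 2 gives all definitions. The set of all variables is $\mathrm{Var}$.

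**Theorem** (Platzer [9, Theorems 9 and 10, Section 4]). *Let $\sigma$ be a uniform substitution, and assume that the instances below are defined.*

1. *If $\phi$ is valid, then $\sigma^\emptyset\phi$ is valid.*
2. *If the inference from $\phi_1,\dots,\phi_n$ to $\psi$ is locally sound, then so is the inference from $\sigma^{\mathrm{Var}}\phi_1,\dots,\sigma^{\mathrm{Var}}\phi_n$ to $\sigma^{\mathrm{Var}}\psi$.*

*Both statements remain true when differential games are added to the language.*

### Known proofs

The proof in [9] compares the substituted expression, in an interpretation $I$, with the original expression, in an *adjoint* interpretation $J$. Its game lemma uses the same winning condition on both sides and says nothing about the output taboo.

That lemma does not compose directly. In $\langle\alpha\rangle\phi$, $\alpha;\beta$ and $\alpha^*$, the two versions of $\alpha$ receive different winning conditions. In each of these cases the proof cuts both conditions down by a bound effect lemma. It then shows that the results coincide, using a separately proved lemma on the bound variables of substituted games. Loops also need a nested induction on ordinals. Differential games are handled by renaming and by the refinement rule of [7].

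The Isabelle/HOL formalization [10] mechanizes the argument for hybrid games. It replaces explicit ordinals by a lockstep induction on two least fixpoints, with successor and supremum steps. Later one-pass calculi for communicating programs [2] and for refinement [11] adapt the proof of [9]. The earlier proof for Church-style substitution in dGL [8] also uses transfinite induction, so a reduction to that result would not remove this step. I know of no simpler proof than those in [9, 10].

### What is new

The theorem is Platzer's, and the contribution here is its proof. Fix a state $\omega$, and write $X\equiv_U Y$ if $X$ and $Y$ agree on the states that equal $\omega$ outside $U$. We prove

$$
X\equiv_V Y\quad\Longrightarrow\quad I[\sigma^U_V\alpha](X)\ \equiv_U\ J[\alpha](Y).
$$

The case of sequential composition is now a composition of two implications. The loop case follows from the definition of repetition as an intersection. Differential games are treated exactly like differential equations.

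Adjoint interpretations and state variations are taken from [6, 8, 9]. Mapping related inputs to related outputs is the method of logical relations [12], which Benton [1] applied to static analyses and program transformations. The loop case is an instance of the familiar idea of fixpoint transfer [5], proved here directly. No result of these papers is assumed.

The relative completeness theorem in [9] is a separate statement about a particular axiom system and is not treated here.

## 2. Definitions

These are the definitions of [9], written out for all arities.

### Syntax

As in [9], $\mathrm{Var}$ is a finite set consisting of ordinary variables $x$ and their differential variables $x'$. With function symbols $f$, predicate symbols $p$ and game symbols $a$, the terms, formulas and games are

$$
\begin{aligned}
\theta,\eta&::=x\mid f(\theta_1,\dots,\theta_k)\mid\theta+\eta\mid\theta\cdot\eta\mid(\theta)',\\
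\phi,\psi&::=\theta\ge\eta\mid p(\theta_1,\dots,\theta_k)\mid\neg\phi\mid\phi\wedge\psi\mid\exists x\,\phi\mid\langle\alpha\rangle\phi,\\
\alpha,\beta&::=a\mid x:=\theta\mid x'=\theta\,\&\,\psi\mid{?\psi}\mid\alpha\cup\beta\mid\alpha;\beta\mid\alpha^*\mid\alpha^{\mathrm d}.
\end{aligned}
$$

Differential equations may be vectorial. Throughout, $e$ is a term or formula, and $s$ is a function or predicate symbol.

### Semantics

A *state* is a map $\nu:\mathrm{Var}\to\mathbb R$. The state $\nu_x^r$ is $\nu$ with the value of $x$ changed to $r$. The set of *$U$-variations* of $\omega$ is

$$
N_U(\omega)=\{\nu:\nu(x)=\omega(x)\text{ for all }x\notin U\}.
$$

We identify sets and relations with their indicator functions, and write $X^c$ for the complement of a set of states.

An *interpretation* $I$ assigns a smooth function to each function symbol, a relation on the reals to each predicate symbol, and a monotone operator on sets of states to each game symbol.

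A term or formula $e$ denotes a function $I[e]$ on states. We have $I[x](\nu)=\nu(x)$. The operators $+,\cdot,\ge,\neg,\wedge$ are evaluated pointwise, and so is application of a symbol $s$, using $I(s)$. The other clauses are

$$
\begin{aligned}
I[(\theta)'](\nu)&=\sum_x\nu(x')\,\frac{\partial I[\theta]}{\partial x}(\nu),\\
I[\exists x\,\phi]&=\{\nu:\nu_x^r\in I[\phi]\text{ for some }r\in\mathbb R\},\\
I[\langle\alpha\rangle\phi]&=I[\alpha](I[\phi]).
\end{aligned}
$$

A game maps a winning condition $X$ to a winning region:

$$
\begin{aligned}
I[a](X)&=I(a)(X),\\
I[x:=\theta](X)&=\{\nu:\nu_x^{I[\theta](\nu)}\in X\},\\
I[?\psi](X)&=I[\psi]\cap X,\\
I[\alpha\cup\beta](X)&=I[\alpha](X)\cup I[\beta](X),\\
I[\alpha;\beta](X)&=I[\alpha](I[\beta](X)),\\
I[\alpha^*](X)&=\bigcap\{Z:X\cup I[\alpha](Z)\subseteq Z\},\\
I[\alpha^{\mathrm d}](X)&=\big(I[\alpha](X^c)\big)^c.
\end{aligned}
$$

An *$x$-curve from $\nu$* is a map $\gamma:[0,T]\to N_{\{x,x'\}}(\nu)$ with $T\ge0$ and $\gamma(0)(x)=\nu(x)$. If $T>0$, we require that $t\mapsto\gamma(t)(x)$ have derivative $\gamma(t)(x')$ throughout. Then $\nu\in I[x'=\theta\,\&\,\psi](X)$ iff some $x$-curve from $\nu$ ends in $X$ and all its states $\mu$ satisfy $\mu(x')=I[\theta](\mu)$ and $\mu\in I[\psi]$.

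Every $I[\alpha]$ is monotone, since each clause preserves monotonicity. For repetition, enlarging $X$ shrinks the family being intersected. For duality, there are two complements.

A formula is *valid in $I$* if it holds in every state, and *valid* if it is valid in every $I$. An inference is *locally sound* if its conclusion is valid in every interpretation in which all its premises are valid.

Free and bound variables are defined semantically:

* $x\notin\mathrm{FV}(e)$ iff $I[e](\nu_x^r)=I[e](\nu)$ for all $I,\nu,r$.
* $x\notin\mathrm{BV}(\alpha)$ iff, for all $I,\nu,X$, the condition $\nu\in I[\alpha](X)$ implies $\nu\in I[\alpha](\{\mu\in X:\mu(x)=\nu(x)\})$.

### One-pass substitution

Reserve nullary function symbols $\bullet_1,\bullet_2,\dots$ as argument placeholders. A *uniform substitution* $\sigma$ replaces some function symbols $f$ by terms $\sigma f$, some predicate symbols $p$ by formulas $\sigma p$, and each game symbol $a$ by a game $\sigma a$, possibly $a$ itself.

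The operation $\sigma^U$ fixes variables. It commutes with $+,\cdot,\ge,\neg,\wedge$ and with unreplaced function and predicate symbols. For a replaced symbol $s$ of arity $k\ge0$,

$$
\sigma^U\big(s(\theta_1,\dots,\theta_k)\big)=\tau^\emptyset(\sigma s),
\qquad\text{where }\tau=\{\bullet_i\mapsto\sigma^U\theta_i:1\le i\le k\},
$$

provided that $\mathrm{FV}(\sigma s)\cap U=\emptyset$. Otherwise the substitution *clashes*. In the remaining clauses, superscripts are inputs and subscripts are outputs:

$$
\begin{aligned}
\sigma^U((\theta)')&=(\sigma^{\mathrm{Var}}\theta)',\\
\sigma^U(\exists x\,\phi)&=\exists x\,\sigma^V\phi&&\text{where }V=U\cup\{x\},\\
\sigma^U(\langle\alpha\rangle\phi)&=\langle\sigma^U_V\alpha\rangle\,\sigma^V\phi,\\
\sigma^U_V(a)&=\sigma a&&\text{where }V=U\cup\mathrm{BV}(\sigma a),\\
\sigma^U_V(x:=\theta)&=(x:=\sigma^U\theta)&&\text{where }V=U\cup\{x\},\\
\sigma^U_V(x'=\theta\,\&\,\psi)&=(x'=\sigma^V\theta\,\&\,\sigma^V\psi)&&\text{where }V=U\cup\{x,x'\},\\
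\sigma^U_U(?\psi)&={?\sigma^U\psi},\\
\sigma^U_{V\cup W}(\alpha\cup\beta)&=\sigma^U_V\alpha\cup\sigma^U_W\beta,\\
\sigma^U_W(\alpha;\beta)&=\sigma^U_V\alpha\,;\,\sigma^V_W\beta,\\
\sigma^U_V(\alpha^*)&=(\sigma^V_V\alpha)^*&&\text{where }\sigma^U_V\alpha\text{ is defined},\\
\sigma^U_V(\alpha^{\mathrm d})&=(\sigma^U_V\alpha)^{\mathrm d}.
\end{aligned}
$$

The output taboo always has the form $U\cup B$, with $B$ depending only on $\sigma$ and the game. The atomic clauses have this form and the compound clauses preserve it. Thus the output contains the input, and the second pass over a loop body does return its input $V$, as the notation asserts.

Each application generates a finite tree of recursive calls. Indeed, calls descend to subexpressions except when passing from $\sigma$ to $\tau$. Since $\tau$ replaces only nullary symbols, its own inner substitutions are empty, so this exception occurs at most twice on a branch. The application is *defined* if no call clashes.

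### The adjoint interpretation

For $d\in\mathbb R^k$, let $I_d$ be $I$ with each $\bullet_i$ reinterpreted as $d_i$, for $1\le i\le k$. The *adjoint* of $\sigma$ at $(I,\omega)$ is given by

$$
J(s)(d)=I_d[\sigma s](\omega)\quad\text{for replaced }s,
\qquad\qquad J(a)=I[\sigma a],
$$

and agrees with $I$ on all other symbols.

This is an interpretation. The operators $J(a)$ are monotone, as noted above. The functions $J(f)$ are smooth because, for any term $\theta$, the map $(d,\nu)\mapsto I_d[\theta](\nu)$ is built from coordinates and smooth functions by sums, products, composition and partial differentiation.

## 3. The proof

We need two immediate consequences of the definitions of FV and BV. They are forms of the coincidence and bound effect properties of [8], and each is used once.

**Lemma 1.**

(a) *If $\mathrm{FV}(e)\cap U=\emptyset$ and $\nu\in N_U(\omega)$, then $I[e](\nu)=I[e](\omega)$.*

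(b) *If $\mathrm{BV}(\alpha)\subseteq V$ and $\nu\in I[\alpha](X)$, then $\nu\in I[\alpha](X\cap N_V(\nu))$.*

*Proof.* For (a), pass from $\nu$ to $\omega$ by changing the finitely many variables of $U$ one at a time. No step changes the value of $e$. For (b), apply the definition of $x\notin\mathrm{BV}(\alpha)$ successively to the finitely many $x\notin V$. This cuts $X$ down to $X\cap N_V(\nu)$. ∎

Given a base state $\omega$, write $g\equiv_U h$ if the functions, or sets, $g$ and $h$ agree on $N_U(\omega)$. This equivalence relation is preserved by all pointwise operations, including union, intersection and complement. If $U\subseteq V$, then $g\equiv_V h$ implies $g\equiv_U h$.

**Lemma 2.** *Let $J$ be the adjoint of $\sigma$ at $(I,\omega)$, and take $\omega$ as base state. Whenever the respective application is defined,*

$$
I[\sigma^Ue]\equiv_U J[e], \tag{A}
$$

*and, for all sets of states $X$ and $Y$,*

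$$
X\equiv_V Y\quad\Longrightarrow\quad I[\sigma^U_V\alpha](X)\equiv_U J[\alpha](Y). \tag{B}
$$

*Proof.* We use induction on the height of the tree of recursive calls, for all $\sigma,I,\omega$ at once. A hat denotes the result of the recursive call on a subexpression. The taboos $U,V,W$ are those of the relevant clause in Section 2.

**1. Pointwise operators.** For variables, (A) is trivial. For $+,\cdot,\ge,\neg,\wedge$ and unreplaced function and predicate symbols, both sides apply the same pointwise operation to arguments that are related by $\equiv_U$ by induction.

For $?\psi$, intersect $I[\hat\psi]\equiv_U J[\psi]$ with $X\equiv_U Y$.

For $\alpha\cup\beta$, the assumption $X\equiv_{V\cup W}Y$ gives $X\equiv_VY$ and $X\equiv_WY$. Apply both induction hypotheses and take unions.

For $\alpha^{\mathrm d}$, apply the induction hypothesis to $X^c\equiv_VY^c$ and take complements.

**2. Composition.** For $\alpha;\beta$, the two induction hypotheses give

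$$
X\equiv_WY
\ \Longrightarrow\ I[\hat\beta](X)\equiv_VJ[\beta](Y)
\ \Longrightarrow\ I[\hat\alpha]\big(I[\hat\beta](X)\big)\equiv_UJ[\alpha]\big(J[\beta](Y)\big).
$$

For $\langle\alpha\rangle\phi$, apply (B) for $\alpha$ to $I[\hat\phi]\equiv_VJ[\phi]$.

**3. Differentials and atomic binders.** For $(\theta)'$, the recursive call has taboo $\mathrm{Var}$. Hence $I[\hat\theta]$ and $J[\theta]$ are the same function, and they have the same differential.

For the other three constructs, let $\nu\in N_U(\omega)$.

* For $\exists x\,\phi$, every $\nu_x^r$ lies in $N_V(\omega)$, where $I[\hat\phi]$ and $J[\phi]$ agree.
* For $x:=\theta$, both sides assign the same value $r=I[\hat\theta](\nu)=J[\theta](\nu)$. The state $\nu_x^r$ lies in $N_V(\omega)$, where $X$ and $Y$ agree.
* For $x'=\theta\,\&\,\psi$, every $x$-curve from $\nu$ stays in $N_V(\omega)$. There $I[\hat\theta]$, $I[\hat\psi]$ and $X$ agree with $J[\theta]$, $J[\psi]$ and $Y$, respectively. So the same curves witness both sides.

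**4. Repetition.** Let $\hat\alpha=\sigma^V_V\alpha$ and $N=N_V(\omega)$, and assume $X\equiv_VY$. Take any $Z$ with $Y\cup J[\alpha](Z)\subseteq Z$, and put $Z^+=Z\cup N^c$. Since $Z^+\equiv_VZ$, the induction hypothesis gives

$$
X\cup I[\hat\alpha](Z^+)\ \equiv_V\ Y\cup J[\alpha](Z)\ \subseteq\ Z.
$$

So every state in the left-hand set lies in $Z$ or outside $N$. That is, $X\cup I[\hat\alpha](Z^+)\subseteq Z^+$. By the definition of repetition, $I[\hat\alpha^*](X)\subseteq Z^+$, and hence $I[\hat\alpha^*](X)\cap N\subseteq Z$. Intersecting over all such $Z$ yields

$$
I[\hat\alpha^*](X)\cap N\subseteq J[\alpha^*](Y).
$$

The same argument applies with $(I[\hat\alpha],X)$ and $(J[\alpha],Y)$ exchanged. Thus $I[\hat\alpha^*](X)\equiv_VJ[\alpha^*](Y)$, which suffices because $U\subseteq V$.

**5. Game symbols.** Both sides use the same monotone operator $F=I[\sigma a]=J[a]$, and $V=U\cup\mathrm{BV}(\sigma a)$. Let $X\equiv_VY$ and $\nu\in N_U(\omega)$. Then $N_V(\nu)=N_V(\omega)$. If $\nu\in F(X)$, Lemma 1(b) gives

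$$
\nu\in F\big(X\cap N_V(\omega)\big)\subseteq F(Y).
$$

The converse is symmetric.

**6. Replaced function and predicate symbols.** Consider $s(\theta_1,\dots,\theta_k)$ and $\nu\in N_U(\omega)$. Put $d_i=I[\hat\theta_i](\nu)$, which equals $J[\theta_i](\nu)$ by induction. The adjoint of $\tau=\{\bullet_i\mapsto\hat\theta_i\}$ at $(I,\nu)$ is $I_d$. Therefore

$$
I[\tau^\emptyset(\sigma s)](\nu)
=I_d[\sigma s](\nu)
=I_d[\sigma s](\omega)
=J(s)(d)
=J[s(\theta_1,\dots,\theta_k)](\nu).
$$

The first equality is the induction hypothesis for the call $\tau^\emptyset(\sigma s)$, with base state $\nu$. The second is Lemma 1(a), since the absence of a clash means $\mathrm{FV}(\sigma s)\cap U=\emptyset$. The last two follow from the definitions. ∎

**Proof of the theorem for hybrid games.** Take any $I$ and $\omega$, and let $J$ be the adjoint of $\sigma$ at $(I,\omega)$.

1. If $\phi$ is valid, then $\omega\in J[\phi]$. By (A), $\omega\in I[\sigma^\emptyset\phi]$.
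2. Since $\equiv_{\mathrm{Var}}$ is equality, (A) gives $I[\sigma^{\mathrm{Var}}\chi]=J[\chi]$ for each $\chi\in\{\phi_1,\dots,\phi_n,\psi\}$. If the substituted premises are valid in $I$, the original premises are therefore valid in $J$. By local soundness $\psi$ is valid in $J$, so $\sigma^{\mathrm{Var}}\psi$ is valid in $I$. ∎

## 4. Differential games

A differential game [7] is an additional atomic game

$$
\delta=\big(x'=\theta\ \&^{\mathrm d}\,\psi_1\ \&\ \psi_2\big).
$$

The state follows $x'=\theta$, while Demon supplies a measurable input $y$ satisfying $\psi_1$ and Angel supplies a measurable input $z$ satisfying $\psi_2$. Angel wins if, for some time horizon, she has a nonanticipative strategy that makes the solution meet $X$ within that horizon against every input of Demon. As in [9], we assume the well-definedness conditions of [7], such as compactness of the control sets.

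Let $D=\{x,x',y,y',z,z'\}$. The substitution clause of [9] is

$$
\sigma^U_V\delta=\big(x'=\sigma^V\theta\ \&^{\mathrm d}\,\sigma^V\psi_1\ \&\ \sigma^V\psi_2\big),
\qquad V=U\cup D.
$$

The new game is monotone in $X$, and its output taboo has the form required in Section 2. It remains to add one case to Lemma 2.

Let $X\equiv_VY$ and $\nu\in N_U(\omega)$. No variable outside $D$ changes during a play. So, for plays from $\nu$, the constraints, the right-hand side and the winning condition are evaluated only on $N_D(\nu)\subseteq N_V(\omega)$. By induction, $I[\hat\theta]$, $I[\hat\psi_1]$ and $I[\hat\psi_2]$ agree there with $J[\theta]$, $J[\psi_1]$ and $J[\psi_2]$.

The two games from $\nu$ therefore have the same inputs, the same strategies and the same solutions. At any time, a solution is in $X$ exactly when it is in $Y$. Hence $\nu\in I[\sigma^U_V\delta](X)$ iff $\nu\in J[\delta](Y)$. This is (B), and both parts of the theorem follow as before. ∎

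## 5. Comparison with the original proof

| Step | Proof in [9] | This proof |
|---|---|---|
| Bound variables of compound games | A separate eight-case induction, using semantic inclusions such as $\mathrm{BV}(\alpha^*)\subseteq\mathrm{BV}(\alpha)$ | Not needed |
| Modality and sequence | Restrict both winning conditions, then prove the restrictions equal | Compose the induction hypotheses |
| Bound effect property | Six uses, on arbitrary substituted games | One use, at game symbols |
| Repetition | Ordinal approximations and a nested transfinite induction | Replace $Z$ by $Z\cup N^c$ |
| Substitution lemmas | Lexicographic inductions, first for terms and then for formulas and games | One induction on the finite computation |
| Differential games | Renaming, reduction to idempotent substitutions, and two uses of a refinement rule | The argument for differential equations |

The intermediate results of [9] also follow. Its substitution lemmas for terms and formulas are (A), and its lemmas for games and differential games are (B) with $X=Y$.

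Its taboo lemma states that $V\supseteq U\cup\mathrm{BV}(\hat\alpha)$ for $\hat\alpha=\sigma^U_V\alpha$. We did not use the assertion about $\mathrm{BV}(\hat\alpha)$, but it is now a corollary. Let $x\notin V$, take any $I,\omega,X$, and put $X_0=\{\mu\in X:\mu(x)=\omega(x)\}$. Then $X_0\equiv_VX$, so two uses of (B) give

$$
I[\hat\alpha](X_0)\equiv_UJ[\alpha](X)\equiv_UI[\hat\alpha](X).
$$

Evaluating at $\omega$ shows that $x\notin\mathrm{BV}(\hat\alpha)$.

Finally, the soundness proof uses the meaning of FV and BV only through Lemma 1, which remains true when these sets are enlarged. It therefore also covers implementations that compute syntactic supersets of the free and bound variables.

## References

1. N. Benton. Simple relational correctness proofs for static analyses and program transformations. *POPL 2004*, 14–25.
2. M. Brieger, S. Mitsch and A. Platzer. Uniform substitution for dynamic logic with communicating hybrid programs. *CADE 2023*. arXiv:2303.17333.
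3. A. Platzer. Differential game logic. *ACM Trans. Comput. Log.* 17(1), 1:1–1:51, 2015. (The source of the game semantics in Section 2.)
4. A. Church. *Introduction to Mathematical Logic*. Princeton University Press, 1956.
5. P. Cousot and R. Cousot. Systematic design of program analysis frameworks. *POPL 1979*, 269–282.
6. A. Platzer. A complete uniform substitution calculus for differential dynamic logic. *J. Autom. Reasoning* 59(2), 219–265, 2017.
7. A. Platzer. Differential hybrid games. *ACM Trans. Comput. Log.* 18(3), 19:1–19:44, 2017.
8. A. Platzer. Uniform substitution for differential game logic. *IJCAR 2018*, LNCS 10900, 211–227.
9. A. Platzer. Uniform substitution at one fell swoop. *CADE 2019*. arXiv:1902.07230. Numbering follows the arXiv version.
10. A. Platzer. Differential game logic. *Archive of Formal Proofs*, 2019.
11. E. Prebet and A. Platzer. Uniform substitution for differential refinement logic. *IJCAR 2024*. arXiv:2404.16734.
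12. J. C. Reynolds. Types, abstraction and parametric polymorphism. *Information Processing 83*, 513–523, 1983.
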